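\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Amenability and spectral growth]{Amenability, almost periodicity and the spectral growth of Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cipriani and Sauvageot proved that a von Neumann algebra carrying a Dirichlet form of subexponential spectral growth is amenable. We weaken their hypothesis and prove the converse. An amenable algebra with separable predual carries forms of arbitrarily slow growth for a dense set of states, namely the almost periodic ones. It carries a subexponential form for \emph{every} faithful normal state if and only if it is of type I.
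\end{abstract}
\maketitle

\section{Introduction and outline of the results}

A countable group is amenable as soon as it has a conditionally negative definite function $\ell$ with $\sum_g e^{-t\ell(g)}<\infty$ for all $t>0$ [GK]. Amenable groups need not have such a function: the lamplighter group over $\Z^3$ has none (see Example \ref{lamp}).

On a von Neumann algebra $N$ with a faithful normal state $\om$, the role of $\ell$ is played by a Dirichlet form on $L^2(N,\om)$. The number of group elements with $\ell\le\lambda$ becomes the number $\beta(\lambda)$ of eigenvalues of the form in $[0,\lambda]$. Caspers and Skalski [CaSk] showed that forms with discrete spectrum characterize the Haagerup property. Cipriani and Sauvageot [CS, Theorem 3.15] proved that $N$ is amenable if some form has \emph{subexponential growth}, that is, $\log\beta(\lambda)=o(\lambda)$. Their criterion was revisited in [Cas, Appendix] and applied in [Arh]. They asked whether there are amenable algebras on which all Dirichlet forms grow exponentially, and expected that there are [CS, Remark 3.16].

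We turn the criterion into a characterization and answer this question. Assume that $N$ has separable predual, as it must if some form has discrete spectrum.
\begin{itemize}
\item[A.] If $N$ is not amenable, every Dirichlet form satisfies $\beta(\lambda)\ge e^{\delta\lambda}$ for some $\delta>0$ and \emph{all} large $\lambda$. So subexponential growth along one sequence already implies amenability (Theorem \ref{gap}).
\item[B.] The space $L^2(N,\om)$ carries forms of arbitrarily slow growth if and only if $N$ is amenable and $\om$ is almost periodic (Theorem \ref{slow}). Such states are dense on every amenable $N$. Hence $N$ is amenable if and only if it carries a subexponential form (Theorem \ref{main}).
\item[C.] Every faithful normal state on $N$ admits a subexponential form if and only if $N$ is of type I. On any other algebra there is a dense set of states for which all Dirichlet forms grow faster than a function prescribed in advance (Theorem \ref{states}).
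\end{itemize}
Thus the answer to the question is negative when the state may be chosen. When the state is fixed it is positive, already on the hyperfinite II$_1$ factor. We do not obtain an intrinsic description of the individual states that admit a subexponential form.

Two ingredients have close precedents. Vernooij and Wirth [VW] discovered that the modular group preserves the domain of a conservative Dirichlet form. Lemma \ref{mod} is an explicit version of this fact, and it rests on the accretivity property that they identified. For B we need finite dimensional subalgebras invariant under the modular group. Gao, Huang and Zhu [GHZ, Lemma 3.1] construct these for one suitable state on a hyperfinite type III algebra, and Hartglass and Nelson [HN] classify the almost periodic states with factorial centralizer on the injective III$_1$ factor. We treat an arbitrary almost periodic state, by adapting Popa's proof that injectivity implies hyperfiniteness [Po1] and the nonsingular F\o lner argument of [CFW].

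Section 2 contains the modular estimate and a construction of Dirichlet forms. Statements A, B and C are proved in Sections 3, 4 and 5. In Section 6 we extend A to inclusions of finite von Neumann algebras and show that there the converse is false.

\section{Dirichlet forms and the modular group}

Let $\om$ be a faithful normal state on $N$. We write $\xi_\om$, $J$, $\Delta$, $\sigma_t$ for its cyclic vector and modular objects, and $N_\om$ for its centralizer. Put
\[
\|x\|_\om=\|x\xi_\om\|,\qquad i(x)=\Delta^{1/4}x\xi_\om\qquad(x\in N).
\]
Then $\|i(x)\|\le\|x\|$ and $Ji(x)=i(x^*)$. Scalar products are antilinear in the first variable. Amenable means injective, and \emph{invariant} means globally invariant under $\sigma$.

A \emph{Markov operator} is a self-adjoint contraction $T$ of $L^2(N,\om)$ such that $T\circ i=i\circ S$ for a normal completely positive map $S$ with $S(1)\le1$. By symmetry $\om\circ S\le\om$, so the Schwarz inequality gives $\|S(x)\|_\om\le\|x\|_\om$.

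As in [CS], \emph{Dirichlet form} means completely Dirichlet form. It is a densely defined, closed, nonnegative form $(\E,\F)$ whose generator $L$ has the property that each $T_t=e^{-tL}$ is a Markov operator. Equivalently, $\E$ is real and its matrix amplifications satisfy the Markov contraction inequality [Ci]. The second description shows that a densely defined countable sum of Dirichlet forms is a Dirichlet form. We call $\E$ \emph{conservative} if $\E[\xi_\om]=0$, and we set
\[
P_\lambda=1_{[0,\lambda]}(L),\qquad \beta(\lambda)=\operatorname{rank}P_\lambda\in\mathbb N\cup\{\infty\}.
\]

\subsection{Energy along modular orbits}

\begin{lem}[cf.\ {[VW]}]\label{mod}
Every Dirichlet form satisfies
\[
\E[\Delta^{is}\xi]\le e^{2\pi|s|}\,\E[\xi]\qquad(\xi\in\F,\ s\in\mathbb R).
\]
\end{lem}

\begin{proof}
Let $T$ be a Markov operator, with associated map $S$. The vectors $\eta=y\xi_\om$, $y\in N$, with compact spectral support for $\log\Delta$ are dense. For such a vector,
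\[
F(z)=(\Delta^{i\bar z}\eta\,|\,(1-T)\Delta^{iz}\eta)
\]
is entire, is bounded on the strip $|\operatorname{Im}z|\le1/4$, and satisfies $F(\bar z)=\overline{F(z)}$. With $y_s=\sigma_s(y)$,
\[
\operatorname{Re}F(s-i/4)=\|y_s\|_\om^2-\operatorname{Re}(y_s\xi_\om\,|\,S(y_s)\xi_\om)\ge0 .
\]
So $\operatorname{Re}F$ is a nonnegative harmonic function on the strip. The map $z\mapsto\tanh\pi z$ sends the open strip conformally onto the unit disc, and Harnack's inequality gives $F(s)\le e^{2\pi|s|}F(0)$. By density,
\[
\Delta^{-is}(1-T)\Delta^{is}\le e^{2\pi|s|}(1-T).
\]
Take $T=T_t$, divide by $t$ and let $t\downarrow0$.
\end{proof}

\subsection{Forms built from finite dimensional subalgebras}

For a unital finite dimensional subalgebra $A\subseteq N$, let $i_A$ be the symmetric embedding of $(A,\om|_A)$, and put
\[
d_A(a)=\|i_A(a)\|^2-\|i(a)\|^2\qquad(a\in A).
\]
The next lemma uses the familiar device of summing bounded forms, as in [CS, Section 5].

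\begin{lem}\label{build}
Let $A_m\subseteq N$ be unital finite dimensional subalgebras and let $c_m>0$. Let $X\subseteq N$ be a set with $i(X)$ total. Suppose that for each $a\in X$ there is $m_0$ such that $a\in A_m$ for $m\ge m_0$ and $\sum_{m\ge m_0}c_md_{A_m}(a)<\infty$. Then there is a conservative Dirichlet form with
\[
\beta(\lambda)\le\dim A_m\qquad\text{whenever }\lambda<c_m .
\]
If the $A_m$ are invariant, then $d_{A_m}=0$ and the form is invariant under $\Delta^{it}$.
\end{lem}

\begin{proof}
Given $A$, define $V$ by $Vi_A(a)=i(a)$. By Accardi and Cecchini [AC] there is a normal unital completely positive map $\gamma:N\to A$ with $V^*i(x)=i_A(\gamma(x))$. The operator $W=V^*V$ is similar to $\gamma|_A$, so $0\le W\le1$. Hence $T_A=VV^*$ is a Markov operator of rank at most $\dim A$ that fixes $\xi_\om$. For $a\in A$ and $u=i_A(a)$,
\[
(i(a)\,|\,(1-T_A)i(a))=(u\,|\,(W-W^2)u)\le(u\,|\,(1-W)u)=d_A(a).
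\]
The form of $1-T_A$ is a Dirichlet form, since its semigroup is $e^{-t}\sum_n t^nT_A^n/n!$. Therefore
\[
\E[\xi]=\sum_mc_m(\xi\,|\,(1-T_{A_m})\xi),
\]
which is finite on $i(X)$, is a conservative Dirichlet form. On $\ker T_{A_m}$ we have $\E[\xi]\ge c_m\|\xi\|^2$. So $T_{A_m}$ is injective on the range of $P_\lambda$ for $\lambda<c_m$.

If $A$ is invariant, the modular operator of $\om|_A$ is the restriction of $\Delta$. Then $V$ is isometric and $T_A$ commutes with $\Delta^{it}$.
\end{proof}

\section{Spectral growth on non-amenable algebras}

For $z=\sum_jx_j\otimes y_j^\circ\in N\odot N^\circ$ and a bounded operator $K$ on $L^2(N,\om)$, put
\[
R_z=\sum_j(i(y_j^*)\,|\,\cdot\,)\,i(x_j),\qquad
\Theta_K(z)=\Tr(KR_z)=\sum_j(i(y_j^*)\,|\,Ki(x_j)).
\]
We use the following facts from [CS, Section 3]. The functional $\Theta_1$ is the vector state of $\xi_\om$ in the representation $\pi(x\otimes y^\circ)=xJy^*J$. For a Markov operator $T$, the functional $\Theta_T$ is positive on $N\otimes_{\max}N^\circ$, of norm at most one. Finally, $\sum_ji(x_j)\otimes i(y_j)$ is the image of $z$ under the symmetric embedding of $N\overline\otimes N^\circ$. Consequently
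\begin{equation}\label{norms}
\|R_z\|_2\le\|z\|_{\min},\qquad\|R_z\|_1\le\|z\|_\wedge ,
\end{equation}
where $\|z\|_\wedge=\inf\sum_j\|x_j\|\|y_j\|$ is the projective norm. This norm is submultiplicative.

\begin{thm}\label{gap}
Suppose that $N$ is not amenable. For every faithful normal state $\om$ and every Dirichlet form on $L^2(N,\om)$ there is $\delta>0$ such that $\beta(\lambda)\ge e^{\delta\lambda}$ for all large $\lambda$.
\end{thm}

\begin{proof}
If $\Theta_1(w^*w)\le\|w\|_{\min}^2$ held for all $w\in N\odot N^\circ$, then $\Theta_1$, and hence its GNS representation $\pi$, would be continuous for the minimal norm. Then $N$ would be semidiscrete, hence injective [EL]. So there is $z=w^*w$ with $\|z\|_{\min}\le1<\Theta_1(z)$.

Fix $t>0$ with $a:=\Theta_{T_t}(z)>1$, and put $C=\|z\|_\wedge\ge a$. Jensen's inequality gives $\Theta_{T_t}(z^k)\ge a^k$ for $k\ge1$. We have $\|T_tP_\lambda\|_2\le\beta(\lambda)^{1/2}$ and $\|T_t(1-P_\lambda)\|\le e^{-t\lambda}$. Applying \eqref{norms} to $z^k$, we obtain
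\[
a^k\le|\Tr(T_tP_\lambda R_{z^k})|+|\Tr(T_t(1-P_\lambda)R_{z^k})|
\le\beta(\lambda)^{1/2}+e^{-t\lambda}C^k .
\]
For $k=\lfloor t\lambda/\log C\rfloor$ this gives $\beta(\lambda)^{1/2}\ge a^k-1$. So any $\delta<2t\log a/\log C$ works.
\end{proof}

\begin{rem}
Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of a form with discrete spectrum. The hypothesis of [CS] is that $\lambda_k/\log k$ tends to infinity. By Theorem \ref{gap}, it suffices that this sequence be unbounded. This is optimal: for the word length on $\mathbb F_2$, which is conditionally negative definite [Haa1], the sequence converges to $1/\log3$.
\end{rem}

\section{Amenability and almost periodic states}

\subsection{Homogeneous elements}

For $\lambda>0$ let $N_\lambda=\{x\in N:\sigma_t(x)=\lambda^{it}x\text{ for all }t\}$. Equivalently, $x\in N_\lambda$ if and only if
\begin{equation}\label{kms}
\om(xy)=\lambda\,\om(yx)\qquad(y\in N).
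\end{equation}
Such elements are called \emph{homogeneous}. Left or right multiplication by one of them is bounded for $\|\cdot\|_\om$. By polar decomposition, each of them is a linear combination of homogeneous partial isometries.

The state $\om$ is \emph{almost periodic} if $\Delta$ is diagonalizable. Every invariant von Neumann subalgebra is then the weakly closed span of its homogeneous elements. Almost periodicity and amenability pass to corners by projections of $N_\om$.

\emph{In this subsection and the next two, $N$ is amenable with separable predual and $\om$ is almost periodic.}

Let $D$ be a maximal abelian subalgebra of $N_\om$. Then $D'\cap N=D$. Indeed, let $w\in D'\cap N_\lambda$ be a nonzero partial isometry. The projections $w^*w$ and $ww^*$ lie in $D$, so they commute with $w$ and are equal. Now \eqref{kms} forces $\lambda=1$, whence $w\in D$.

Let $E:N\to D$ be the $\om$-preserving conditional expectation and $e_D$ the projection onto $\overline{D\xi_\om}$. Put $M=(JDJ)'\supseteq N$. The projection $e_D$ has central support $1$ in $M$, and $e_DMe_D=De_D$. So $M$ has a unique faithful normal semifinite trace with $\Tr(de_D)=\om(d)$ for $d\in D$. In particular $\|xe_D\|_2=\|x\|_\om$ for $x\in N$. The projections $Q_\mu=1_{\{\mu\}}(\Delta)$ belong to $M$, and $vQ_\mu=Q_{\lambda\mu}v$ for $v\in N_\lambda$.

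Fix a finite partition of unity $(p_l)$ by projections of $N_\om$. We call a finite family $(x_j)$ \emph{orthonormal} if
\[
x_j\in p_{l_j}N_{\mu_j},\qquad E(x_i^*x_j)=\delta_{ij}d_j ,
\]
for some indices $l_j$, numbers $\mu_j>0$ and projections $d_j\in D$. In this case $x_jd_j=x_j$, and the $x_je_Dx_j^*\le p_{l_j}Q_{\mu_j}$ are mutually orthogonal projections of trace $\om(d_j)$.

\subsection{A F\o lner condition}

\begin{lem}\label{folner}
Let $F$ be a finite set of homogeneous partial isometries and let $\eps>0$. There is an orthonormal family $(x_j)$ with
\begin{equation}\label{fol}
\sum_{v\in F}\sum_j\mu_j\Big\|vx_j-\sum_ix_iE(x_i^*vx_j)\Big\|_\om^2<\eps\sum_j\mu_j\,\om(d_j).
\end{equation}
\end{lem}

\begin{proof}
Enlarge $F$ so that it contains the $p_l$ and the initial and final projections of its elements. Write $v\in N_{\lambda_v}$ for $v\in F$.

\emph{Step 1.} Let $\Phi:M\to N$ be a conditional expectation. The state $\Omega=\om\circ\Phi$ satisfies $\Omega(vK)=\lambda_v\Omega(Kv)$ for $K\in M$. Approximate $\Omega$ weakly by normal states and take convex combinations (Day's argument). For any $\eta>0$ this gives $a\in L^1(M,\Tr)_+$ with
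\begin{equation}\label{day}
\Tr a=1,\qquad\|av-\lambda_vva\|_1<\eta\qquad(v\in F).
\end{equation}
Replacing $a$ by $\sum_\mu Q_\mu aQ_\mu$ does not increase these norms. Replacing it then by $\sum_lp_lap_l$ moves it by at most $\sum_l\|[a,p_l]\|_1$. As $\eta$ is arbitrary, we may assume that $a$ commutes with all $Q_\mu$ and all $p_l$.

\emph{Step 2.} The projections $g=\sum_jx_je_Dx_j^*$ of orthonormal families approximate $1$ strongly. To see this, take such a family and $x\in p_lN_\mu$. Then $x'=x-\sum_jx_jE(x_j^*x)$ lies in $p_lN_\mu$. Put $d=E(x'^*x')$ and append $x'd^{-1/2}1_{[\kappa,\infty)}(d)$ to the family, where $\kappa>0$. The enlarged family satisfies $\|(1-g)x\xi_\om\|^2\le\kappa$. Now iterate, using that these vectors $x\xi_\om$ are total.

So $a$ is close in $L^1$ to some $gag$. The latter is given by a positive matrix over $L^1(D)$, which is block diagonal with respect to the labels $(l_j,\mu_j)$. Approximate this matrix by a simple function, and diagonalize each block on each piece. We may thus assume in \eqref{day} that
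\[
a=\sum_j\alpha_jx_je_Dx_j^*
\]
for an orthonormal family $(x_j)$ and scalars $\alpha_j>0$.

\emph{Step 3.} Put $b=\sum_j(\alpha_j/\mu_j)x_je_Dx_j^*$ and $f_r=1_{(r,\infty)}(b)$. For $v\in F$ and $\lambda=\lambda_v$,
\[
av-\lambda va=\lambda\sum_\mu\mu\,(bv-vb)Q_\mu .
\]
The summands have orthogonal left supports and orthogonal right supports. Hence $\sum_\mu\mu\|(bv-vb)Q_\mu\|_1<\eta/\lambda$. In $M_2(M)$ consider
\[
B_\mu=\begin{pmatrix}bQ_{\lambda\mu}&0\\0&bQ_\mu\end{pmatrix},\qquad
U=\begin{pmatrix}1-vv^*&v\\v^*&1-v^*v\end{pmatrix}.
\]
The element $U$ is a self-adjoint unitary, and $\sum_\mu\mu\|B_\mu\|_1=1+1/\lambda$. The preceding estimate for $v$, $vv^*$ and $v^*v$ gives $\sum_\mu\mu\|[B_\mu,U]\|_1=O(\eta)$, with a constant depending only on $F$.

Connes' inequality for spectral projections [Co], combined with the Powers--St\o rmer inequality, states that for $B\in L^1_+$ and $U$ unitary,
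\[
\int_0^\infty\|[1_{(r,\infty)}(B),U]\|_2^2\,dr\le2\,\|[B,U]\|_1^{1/2}\|B\|_1^{1/2}.
\]
For $B=B_\mu$, the upper right entry of the commutator on the left is $(f_rv-vf_r)Q_\mu$. By the Cauchy--Schwarz inequality,
\[
\int_0^\infty\sum_{v\in F}\sum_\mu\mu\|(f_rv-vf_r)Q_\mu\|_2^2\,dr=O(\eta^{1/2}).
\]
On the other hand, $\int_0^\infty\sum_\mu\mu\Tr(f_rQ_\mu)\,dr=\Tr a=1$. So for $\eta$ small there is $r>0$ with
\[
\sum_{v\in F}\sum_\mu\mu\|(1-f_r)vf_rQ_\mu\|_2^2<\eps\sum_\mu\mu\Tr(f_rQ_\mu).
\]
This is \eqref{fol} for the subfamily of those $x_j$ with $\alpha_j/\mu_j>r$.
\end{proof}

\subsection{Invariant finite dimensional subalgebras}

Distances below are taken in the norm $\|\cdot\|_\om$.

\begin{lem}\label{local}
Let $F$ be a finite set of homogeneous elements and let $\eps>0$. There is an invariant matrix algebra $A\subseteq N$, with unit $s\ne0$, such that $p_lA\subseteq A$ for all $l$ and
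\[
\dist(vs,A)^2\le\eps\,\om(s)\qquad(v\in F).
\]
\end{lem}

\begin{proof}
Since $v\mapsto\dist(vs,A)$ is a seminorm, we may assume that $F$ consists of partial isometries. Take $(x_j)$ as in Lemma \ref{folner}. Replace the $E(x_i^*vx_j)$ by simple functions $c_{ij}^v\in D$ for which \eqref{fol} still holds. For a projection $q\in D$ put
\begin{align*}
\Lambda(q)&=\sum_{v,j}\mu_j\Big\|\Big(vx_j-\sum_ix_ic_{ij}^v\Big)q\Big\|_\om^2,\qquad
W(q)=\sum_j\mu_j\,\om(d_jq),\\
Z(q)&=\sum_{i,j}\|qx_i^*x_jq-\delta_{ij}d_jq\|_\om^2 .
\end{align*}
The functions $\Lambda$ and $W$ are additive, and $\Lambda(1)<\eps W(1)$. Since $D'\cap N=D$, the sums $\sum_qqyq$ converge to $E(y)$ in $\|\cdot\|_\om$ along the net of finite partitions of unity in $D$. So $\sum_qZ(q)\to0$ along this net. Consequently, for any $C>0$ there is a projection $q$, on which all $d_j$ and $c_{ij}^v$ are scalars, such that
\begin{equation}\label{good}
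\Lambda(q)+CZ(q)<\eps W(q).
\end{equation}
Discard the indices with $d_jq=0$. From now on $c_{ij}^v$ denotes the scalar value on $q$, and implied constants depend on neither $q$ nor $C$.

The matrices whose $(i,j)$ entry lies in $qN_{\mu_j/\mu_i}q$ form a von Neumann algebra $\mathcal G$. By \eqref{kms}, $\theta(K)=\sum_j\mu_j\om(K_{jj})$ is a trace on $\mathcal G$. Let $X$ be the row $(x_jq)_j$, and put $G=X^*X\in\mathcal G$. Then $\theta((G-1)^2)=O(Z(q))$.

Write the polar decomposition as $X=YG^{1/2}$, with $Y=(y_j')_j$ and $\Pi=Y^*Y$. The row $Y$ is the strong limit of $X(G+\kappa)^{-1/2}$ as $\kappa\downarrow0$, and $G_{ij}=0$ when $l_i\ne l_j$. Hence $y_j'\in p_{l_j}N_{\mu_j}$. Moreover
\[
\sum_j\mu_j\|x_jq-y_j'\|_\om^2+\theta(1-\Pi)=\theta((G^{1/2}-1)^2)=O(Z(q)).
\]
Let $n_j\in N_\om$ be the support of $(1-\Pi)_{jj}$. Placed at position $(j,j)$, it is equivalent in $\mathcal G$ to a subprojection of $1-\Pi$. So $\mu_j\om(n_j)\le\theta(1-\Pi)$. Put $q'=q-\bigvee_jn_j$ and $y_j=y_j'q'\in p_{l_j}N_{\mu_j}$. Then
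\[
y_i^*y_j=\delta_{ij}q',\qquad\om(q-q')+\sum_j\|x_jq-y_j\|_\om^2=O(Z(q)).
\]

The $y_iy_j^*$ are homogeneous matrix units. Their span $A$ satisfies $p_lA\subseteq A$, and its unit is $s=\sum_jy_jy_j^*$. By \eqref{kms}, for some constant $C_1$ independent of $q$ and $C$,
\begin{align*}
\om(s)&=\sum_j\mu_j\,\om(q')\ge W(q)-C_1Z(q),\\
\Big\|vs-\sum_{i,j}c_{ij}^vy_iy_j^*\Big\|_\om^2
&=\sum_j\mu_j\Big\|vy_j-\sum_ic_{ij}^vy_i\Big\|_\om^2\le2\Lambda(q)+C_1Z(q).
\end{align*}
Choose $C$ with $2C\ge(1+2\eps)C_1$. By \eqref{good}, the last quantity is then strictly less than $2\eps\,\om(s)$. In particular $s\neq0$, and the lemma follows because $\eps$ is arbitrary.
\end{proof}

\begin{prop}\label{filt}
There is an increasing sequence $\mathbb C=A_0\subseteq A_1\subseteq\cdots$ of invariant finite dimensional subalgebras with weakly dense union in $N$.
\end{prop}

\begin{proof}
We first show that a finite set $F=F^*$ of homogeneous elements can be approximated arbitrarily well from an invariant finite dimensional subalgebra containing the $p_l$.

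Choose algebras $C_\alpha$ with mutually orthogonal units $s_\alpha$ by transfinite recursion, as follows. If $r_\alpha=1-\sum_{\alpha'<\alpha}s_{\alpha'}$ is nonzero, apply Lemma \ref{local} in $r_\alpha Nr_\alpha$ to the set $r_\alpha Fr_\alpha$ and the partition $(p_lr_\alpha)$. Each $s_\alpha$ commutes with the $p_l$, so the recursion can continue. It stops at a countable ordinal, with $\sum_\alpha s_\alpha=1$. For $v\in F\cap N_\lambda$ we have
\begin{gather*}
\dist(r_\alpha vs_\alpha,C_\alpha)^2\le\eps\,\om(s_\alpha),\\
\|s_\alpha vr_{\alpha+1}\|_\om^2=\lambda^{-1}\|r_{\alpha+1}v^*s_\alpha\|_\om^2\le\lambda^{-1}\eps\,\om(s_\alpha).
\end{gather*}
The decomposition $v=\sum_\alpha(r_\alpha vs_\alpha+s_\alpha vr_{\alpha+1})$ is orthogonal. So the squared distance from $v$ to the algebraic sum of the $C_\alpha$ is at most $(1+\lambda^{-1})\eps$. Keep finitely many $C_\alpha$, with total unit $s$, and adjoin the projections $p_l(1-s)$. This proves the claim.

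Now suppose that $A_m$ has been constructed. Choose matrix units $w_{ij}^l$ for $A_m$ that diagonalize the density of $\om|_{A_m}$; they are homogeneous. Put $p=\sum_lw_{11}^l$. Apply the claim in $pNp$ to the partition $(w_{11}^l)$ and the elements $w_{1i}^lvw_{j1}^{l'}$, $v\in F$, and let $A$ be the resulting algebra. The spaces $w_{i1}^lAw_{1j}^{l'}$ span an invariant finite dimensional algebra $A_{m+1}\supseteq A_m$, which approximates $F$ as well as we please.

Let $F$ exhaust a sequence of homogeneous elements that is total in $L^2(N,\om)$. The von Neumann algebra generated by the $A_m$ is invariant and dense in $L^2(N,\om)$. By Takesaki's theorem on conditional expectations [T], it equals $N$.
\end{proof}

\subsection{The converse theorem}

The existence part of the next lemma is known; for type III see [GHZ, Lemma 3.1]. We include the argument.

\begin{lem}\label{dense}
On an amenable von Neumann algebra with separable predual, the almost periodic faithful states are norm dense in the normal states.
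\end{lem}

\begin{proof}
First let $N$ be a factor. By the classification of injective factors [Co, Kr, Haa2], $N$ is the algebra of a nonsingular equivalence relation $\mathcal R$ on a probability space $(Y,\nu)$, where $\mathcal R$ is an increasing union of finite relations $\mathcal R_n$ and $\mathcal R_0$ is trivial. The modular operator of the state defined by $\nu$ is multiplication by the Radon--Nikodym cocycle.

Suppose that this cocycle is rational on $\mathcal R_{n-1}$. We can make it rational on $\mathcal R_n$ by multiplying $\nu$ by a measurable function $g_n$ that is constant on $\mathcal R_{n-1}$-classes and satisfies $|\log g_n|\le2^{-n}$. Indeed, in each $\mathcal R_n$-class one fixes the value $1$ on one subclass and adjusts the values on the others. The product of the $g_n$ converges uniformly. So $N$ has an almost periodic state with rational modular eigenvalues.

In general, write $N=\int^\oplus N_x\,d\nu(x)$ with the $N_x$ amenable factors [Co]. We may assume that they act on a fixed separable Hilbert space with infinite multiplicity, so that their normal states are vector states. Consider the tuples $(x,\xi,(a_k),(\lambda_k))$ such that:
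\begin{itemize}
\item $\xi$ is a unit vector, cyclic for $N_x'$;
\item the $a_k\in N_x$ are contractions, and the $a_k\xi$ are total in $\overline{N_x\xi}$;
\item the $\lambda_k$ are positive rationals, and $(\xi|a_kb\xi)=\lambda_k(\xi|ba_k\xi)$ for all $b\in N_x$.
\end{itemize}
These conditions are Borel, since they can be tested on countably many Borel fields that are dense in the unit balls of $N_x$ and $N_x'$. By the factor case they can be met for almost every $x$. The Jankov--von Neumann theorem [Ke, 18.1] provides a measurable selection. Let $\om$ be the integral of the selected vector states. It is faithful. By \eqref{kms}, the restriction of the field $a_k$ to a measurable subset of $\{\lambda_k=\lambda\}$ lies in $N_\lambda$. These restrictions are total, so $\om$ is almost periodic.

Finally, take $A_m$ as in Proposition \ref{filt}, with $\om$-preserving expectations $E_m$. The functionals $\om(\,\cdot\,a)$, $a\in\bigcup_mA_m$, are dense in $N_*$. So $\varphi\circ E_m\to\varphi$ in norm for every faithful normal state $\varphi$. The faithful state $\varphi\circ E_m$ is preserved by $E_n$ for all $n\ge m$. By Takesaki's theorem its modular group leaves these $A_n$ invariant, so it is almost periodic.
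\end{proof}

\begin{thm}\label{slow}
For a faithful normal state $\om$ on a von Neumann algebra $N$, the following are equivalent.
\begin{itemize}
\item[a)] $N$ is amenable with separable predual, and $\om$ is almost periodic.
\item[b)] For every nondecreasing unbounded $f:[0,\infty)\to[1,\infty)$ there is a Dirichlet form on $L^2(N,\om)$ with $\beta\le f$.
\item[c)] Some Dirichlet form on $L^2(N,\om)$ is invariant under $\Delta^{it}$ and has subexponential growth.
\end{itemize}
The forms in b) and c) can be chosen conservative and invariant under $\Delta^{it}$.
\end{thm}

\begin{proof}
Assume a), and take $A_m$ as in Proposition \ref{filt}. Choose $0<c_m\uparrow\infty$ with $f(c_m)\ge\dim A_{m+1}$, and apply Lemma \ref{build} with $X=\bigcup_mA_m$. For $\lambda<c_0$ we get $\beta(\lambda)\le1$. For $c_m\le\lambda<c_{m+1}$ we get $\beta(\lambda)\le\dim A_{m+1}\le f(\lambda)$. This proves b), c) and the last assertion.

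Each of b) and c) gives a subexponential form. So $L^2(N,\om)$ is separable, and $N$ is amenable by Theorem \ref{gap}. Under c), the finite dimensional ranges of the $P_\lambda$ are invariant under $\Delta^{it}$, so $\Delta$ is diagonalizable.

It remains to show that b) fails if $\om$ is not almost periodic. In that case some unit vector $\xi$ has continuous spectral measure for $\Delta$. By Wiener's theorem there are $t_j\to\infty$ such that the vectors $\xi_j=\Delta^{it_j}\xi$, $j\ge1$, satisfy $|(\xi_i|\xi_j)|\le2^{-i-j}$ for $i\ne j$. Their Gram matrix has norm at most $2$. Let $n(\lambda)$ be the number of $j$ with $e^{4\pi|t_j|}\le\lambda$.

Given any Dirichlet form, choose $\xi'\in\F$ with $\|\xi-\xi'\|\le1/4$. For each $j$ counted by $n(\lambda)$, Lemma \ref{mod} gives
\[
\|(1-P_\lambda)\Delta^{it_j}\xi'\|^2\le\lambda^{-1/2}\E[\xi'] .
\]
For large $\lambda$ this is at most $1/16$, and then $\|P_\lambda\xi_j\|^2\ge3/4$. Summing over $j$ yields $2\beta(\lambda)\ge\frac34n(\lambda)$. So b) fails for $f=1+\sqrt n$.
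\end{proof}

Theorems \ref{gap} and \ref{slow} and Lemma \ref{dense} combine to give the characterization.

\begin{thm}\label{main}
For a $\sigma$-finite von Neumann algebra $N$, the following are equivalent.
\begin{itemize}
\item[i)] $N$ is amenable and has separable predual.
\item[ii)] For some faithful normal state, some Dirichlet form satisfies
\[
\liminf_{\lambda\to\infty}\lambda^{-1}\log\beta(\lambda)=0 .
\]
\item[iii)] For some faithful normal state, some Dirichlet form has subexponential growth.
\item[iv)] For a norm dense set of faithful normal states, there are conservative Dirichlet forms of arbitrarily slow growth, in the sense of Theorem \ref{slow} b).
\end{itemize}
\end{thm}

\section{Dependence of the spectral growth on the state}

We now decide when ``dense'' can be replaced by ``all'' for subexponential growth. The obstruction comes from an amenable group that contains expanders, in the spirit of [Au]. A modular flow will carry one fixed unitary close to generators of each of them.

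\begin{thm}\label{states}
Let $N$ have separable predual.
\begin{itemize}
\item[i)] If $N$ is of type I, every faithful normal state admits a conservative Dirichlet form with $\beta(\lambda)\le\exp(C\log^2(2+\lambda))$, for a universal constant $C$.
\item[ii)] Suppose that $N$ is not of type I, and let $f:[0,\infty)\to[1,\infty)$ be nondecreasing. There is a norm dense set of faithful normal states $\om$ such that every Dirichlet form on $L^2(N,\om)$ satisfies $\beta(\lambda)\ge f(\lambda)$ for all large $\lambda$.
\end{itemize}
In particular, every faithful normal state on $N$ admits a subexponential Dirichlet form if and only if $N$ is of type I.
\end{thm}

\begin{proof}[Proof of i)]
Write $N=\int_X^\oplus\mathcal B(H_x)\,d\nu(x)$ over a standard probability space, and diagonalize the density of $\om$ measurably. This gives fields of matrix units $w_{ij}$ and functions $\rho_i\ge0$ with $\sum_i\rho_i=1$ and
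\[
\om(a)=\int\sum_i\rho_i(x)a_{ii}(x)\,d\nu(x).
\]
Here $\rho_i(x)>0$ exactly when $i\le\dim H_x$.

Let $B_1,B_2,\dots$ generate the Borel sets of $X$. For $m\ge1$ let $\mathcal Q_m$ be the partition generated by $B_1,\dots,B_m$ and, for $i\le m$, by the sets $\{\rho_i=0\}$, $\{0<\rho_i\le e^{-m}\}$ and
\[
\{k4^{-m}\le-\log\rho_i<(k+1)4^{-m}\},\qquad0\le k<m4^m .
\]
Let $A_m$ be spanned by $1$ and the elements $1_Qw_{ij}$, where $Q\in\mathcal Q_m$, $i,j\le m$ and $\rho_i\rho_j>0$ on $Q$. Then
\[
\dim A_m\le1+m^22^m(m4^m+2)^m\le e^{C'm^2}.
\]

Consider the elements $a=1_Yw_{ij}$, where $Y=B\cap\{\rho_i>e^{-n},\,\rho_j>e^{-n}\}$, $n\in\mathbb N$, and $B$ lies in the Boolean algebra generated by the $B_k$. Their images under $i$ are total. For large $m$, the set $Y$ is a union of atoms of $\mathcal Q_m$, and on each of them $\log\rho_i$ and $\log\rho_j$ oscillate by at most $4^{-m}$. Hence $a\in A_m$ and
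\[
\|i_{A_m}(a)\|^2=\sum_{Q\subseteq Y}\Big(\int_Q\rho_i\int_Q\rho_j\Big)^{1/2}
\le e^{4^{-m}}\int_Y\sqrt{\rho_i\rho_j}=e^{4^{-m}}\|i(a)\|^2 .
\]
So $d_{A_m}(a)\le2\cdot4^{-m}$. Lemma \ref{build} with $c_m=2^m$ gives $\beta(\lambda)\le e^{C'm^2}$ for $\lambda<2^m$.
\end{proof}

\begin{proof}[Proof of ii)]
\emph{Step 1: the group.} For $k\ge1$ put
\[
t_k=2\pi\,3^{k^2-1},\qquad\lambda_k=k^2e^{4\pi t_k}.
\]
Choose integers $q_k\ge\max(2,kf(\lambda_{k+1}))$, and let $G_k=SL_3(\Z/q_k\Z)$. This is a quotient of $SL_3(\Z)$ with at least $q_k$ elements. Denote the elementary matrices by $u_{ij}$, with indices modulo $3$. Let $c_k\in G_k$ be the permutation matrix of order three with $c_ku_{ij}c_k^{-1}=u_{i+1,j+1}$. Define
\[
\Gamma=\Big(\bigoplus_kG_k\Big)\rtimes\Z ,
\]
where the generator $x$ of $\Z$ acts on each $G_k$ as conjugation by $u_{12}$. This group is amenable.

For each $k$ we have $x=u_{12}z_k$, where $u_{12}\in G_k$ and $z_k$ commutes with $G_k$. Hence
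\[
y_{k,j}:=c_k^jxc_k^{-j}=u_{1+j,2+j}\,z_k\qquad(j=0,1,2).
\]
The commutators $[y_{k,0},y_{k,1}]$, $[y_{k,1},y_{k,2}]$, $[y_{k,2},y_{k,0}]$ are the elements $u_{13}$, $u_{21}$, $u_{32}$ of $G_k$. These three matrices generate $SL_3(\Z)$, which has property (T) [BHV]. So there is a constant $\kappa$, independent of $k$, such that
\begin{equation}\label{T}
\max_{g\in G_k}\|\pi(g)\zeta-\zeta\|\le\kappa\max_j\|\pi(y_{k,j})\zeta-\zeta\|
\end{equation}
for every unitary representation $\pi$ of $\Gamma$ and every vector $\zeta$.

\emph{Step 2: the state.} Let $\varphi$ be a faithful normal state and let $\eps>0$. Choose a projection $p\ne0$ such that $pNp$ has no type I summand and $m:=\varphi(p)<\eps$. By Haagerup and St\o rmer [HS, Theorem 11.1], an algebra with separable predual and no type I summand has a faithful normal state whose centralizer is of type II$_1$. Let $\psi$ be such a state on $pNp$, and put
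\[
\varphi_0=\varphi\big((1-p)\,\cdot\,(1-p)\big)+m\,\psi(p\,\cdot\,p).
\]
The centralizer of $\psi$ contains a unital copy of the hyperfinite II$_1$ factor. By [Co] it therefore contains a copy of $L(\Gamma)$, with unit $p$, on which $\psi$ is the canonical trace. We identify $\Gamma$ with the corresponding unitaries of $pNp$. They lie in $N_{\varphi_0}$.

Let $H_k$ be the self-adjoint function of $c_k$ with spectrum $\{0,1,2\}$ and $e^{2\pi iH_k/3}=c_k$. The $H_k$ commute. Working in $pNp$ to form the exponential, put
\[
H=\sum_k3^{-k^2}H_k,\qquad h=(1-p)+\frac{e^H}{\psi(e^H)},\qquad\om=\varphi_0(h\,\cdot\,).
\]
Then $0\le H\le p$ and $1/3\le h\le3$. The functional $\om$ is a faithful normal state, and $\|\om-\varphi\|\le2\sqrt\eps+\eps$. Its modular group acts on $L(\Gamma)$ as $\operatorname{Ad}e^{itH}$.

Consider $t_kH=2\pi\sum_l3^{k^2-l^2-1}H_l$. The terms with $l<k$ have spectrum in $2\pi\Z$. The term with $l=k$ is $2\pi H_k/3$. The sum of the remaining terms tends to $0$ in norm as $k\to\infty$. Thus $\|e^{it_kH}-c_k\|\to0$, and
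\begin{equation}\label{orbit}
\|\sigma_{jt_k}(x)-y_{k,j}\|\to0\qquad(j=0,1,2).
\end{equation}

\emph{Step 3: almost invariant vectors.} Take any Dirichlet form on $L^2(N,\om)$. Put $s_k=k/\lambda_k$, and let $S_k$ be the completely positive map associated with $T_{s_k}$. For $\xi\in\F$ and $|t|\le2t_k$, Lemma \ref{mod} gives
\[
\|(1-T_{s_k})\Delta^{it}\xi\|^2\le s_k\,\E[\Delta^{it}\xi]\le\E[\xi]/k .
\]
By density, the left side tends to $0$ for every $\xi\in L^2(N,\om)$, uniformly in $|t|\le2t_k$. Taking $\xi=i(x)$ and using \eqref{orbit}, we get
\begin{equation}\label{fixed}
\|(1-T_{s_k})i(y_{k,j})\|\to0\qquad(j=0,1,2).
\end{equation}

Define $\phi_k(\gamma)=m^{-1}\varphi_0(\gamma^*S_k(\gamma))$ for $\gamma\in\Gamma$. Since $\Gamma\subseteq N_{\varphi_0}$,
\[
\phi_k(\gamma^{-1}\gamma')=m^{-1}\varphi_0\big(\gamma S_k(\gamma^*\gamma')\gamma'^*\big).
\]
By complete positivity $\phi_k$ is positive definite, and $\phi_k(1)\le1$. For $a\in L(\Gamma)$ and $b\in N$ we have
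\begin{equation}\label{ip}
(i(a)\,|\,i(b))=\om(\sigma_{-i/2}(a)^*b)=\varphi_0(h^{1/2}a^*h^{1/2}b).
\end{equation}
Hence $m\,\phi_k(\gamma)=(i(h^{-1/2}\gamma h^{-1/2})\,|\,T_{s_k}i(\gamma))$. The first vector has norm at most $3$, and its scalar product with $i(\gamma)$ is $m$. So
\begin{equation}\label{two}
|\phi_k(\gamma)-1|\le\frac3m\|(1-T_{s_k})i(\gamma)\|,\qquad
|\phi_k(\gamma)|\le\frac3m\|T_{s_k}i(\gamma)\| .
\end{equation}
By \eqref{fixed}, $\phi_k(y_{k,j})\to1$. The GNS vector of $\phi_k$ therefore has norm tending to $1$, and its displacement under the $y_{k,j}$ tends to $0$. By \eqref{T}, $\phi_k\to1$ uniformly on $G_k$.

\emph{Step 4: counting.} For large $k$, \eqref{two} now gives $\|T_{s_k}i(g)\|\ge m/6$ for all $g\in G_k$. Since $\|T_{s_k}(1-P_{\lambda_k})\|\le e^{-k}$, it follows that $\|P_{\lambda_k}i(g)\|\ge m/12$ for large $k$. By \eqref{ip}, $\|i(a)\|^2\le3\varphi_0(a^*a)$ on $L(\Gamma)$. So the Gram matrix of the vectors $i(g)$, $g\in G_k$, has norm at most $3$, and
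\[
3\beta(\lambda_k)\ge\sum_{g\in G_k}\|P_{\lambda_k}i(g)\|^2\ge\frac{m^2}{144}\,k\,f(\lambda_{k+1}).
\]
Thus $\beta(\lambda_k)\ge f(\lambda_{k+1})$ for large $k$. By monotonicity, $\beta\ge f$ on $[\lambda_k,\lambda_{k+1}]$ for all large $k$.
\end{proof}

\begin{ex}
On the hyperfinite II$_1$ factor, take $p=1$, $\varphi_0=\tau$ and $f(\lambda)=e^{\lambda^2}$ in the proof above. We obtain a state with $\tau/3\le\om\le3\tau$ for which every Dirichlet form grows superexponentially. Forms with discrete spectrum do exist for this state, by [CaSk]. For $\tau$ itself, Theorem \ref{slow} provides forms of arbitrarily slow growth.
\end{ex}

\section{Inclusions of finite von Neumann algebras}

Let $\tau$ be a faithful normal tracial state on $N$ and let $B\subseteq N$ be a unital von Neumann subalgebra. Let $\Tr$ be the canonical trace of the basic construction $\langle N,B\rangle$, and let $\pi_B$ be the representation of $N\odot N^\circ$ on $L^2(\langle N,B\rangle,\Tr)$. The inclusion is \emph{amenable} if the standard representation $\pi$ is weakly contained in $\pi_B$ [Po2].

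A Dirichlet form is \emph{$B$-invariant} if its semigroup is $B$-bimodular. In that case $P_\lambda\in\langle N,B\rangle$, and we put $\beta_B(\lambda)=\Tr P_\lambda$. The following strengthens [CS, Theorem 4.6].

\begin{thm}
If $B\subseteq N$ is not amenable, then for every $B$-invariant Dirichlet form on $L^2(N,\tau)$ there is $\delta>0$ such that $\beta_B(\lambda)\ge e^{\delta\lambda}$ for all large $\lambda$.
\end{thm}

\begin{proof}
For $z=\sum_jx_j\otimes y_j^\circ$ put $R_z=\sum_jx_je_By_j=\pi_B(z)e_B$. For $K\in\langle N,B\rangle$ we have
\[
\Tr(Kxe_By)=\Tr(e_ByKxe_B)=(y^*\xi_\tau\,|\,Kx\xi_\tau),
\]
so $\Theta_K(z)=\Tr(KR_z)$. Since $\Tr e_B=1$, we have $\|R_z\|_2\le\|\pi_B(z)\|$ and $\|R_z\|_1\le\|z\|_\wedge$. The proof of Theorem \ref{gap} now applies with $\|\pi_B(\cdot)\|$ in place of $\|\cdot\|_{\min}$.
\end{proof}

The relative criterion has no converse, even for regular irreducible inclusions of hyperfinite factors.

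\begin{ex}\label{lamp}
Let $G=(\Z/2\Z)\wr\Z^3$ act outerly on the hyperfinite II$_1$ factor $B$, and put $N=B\rtimes G$. Since $G$ is amenable, so is the inclusion $B\subseteq N$.

The bimodules $L^2(B)u_g$ are irreducible and pairwise inequivalent. So the generator of a $B$-invariant Dirichlet form acts on $L^2(B)u_g$ as a scalar $\ell(g)$, and $\beta_B(\lambda)=\#\{g:\ell(g)\le\lambda\}$. The function $\ell_0=\ell-\ell(1)$ is conditionally negative definite.

Let $X_n$ be a simple symmetric random walk on $G$. For even $n$, Jensen's inequality in the GNS representation of $e^{-t\ell_0}$ gives
\[
\mathbb E\,e^{-t\ell_0(X_n)}\ge(\mathbb E\,e^{-t\ell_0(X_1)})^n .
\]
Differentiating at $t=0$, we get $\mathbb E\,\ell_0(X_n)\le n\,\mathbb E\,\ell_0(X_1)$; this is the Markov type estimate used in [NP]. Hence, for some $C$, we have $\ell(X_n)\le Cn$ with probability at least $1/2$.

By [KV], the walk has positive entropy $h$, and $-\frac1n\log\mu_n(X_n)\to h$ in probability, where $\mu_n$ is the law of $X_n$. Therefore $\beta_B(Cn)\ge e^{hn/2}$ for large even $n$. So no $B$-invariant Dirichlet form has subexponential relative growth. The same argument shows that no conditionally negative definite function on $G$ has subexponential growth.
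\end{ex}

\end{document}
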